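\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{clai}{Claim}
\theoremstyle{remark}
\newtheorem{rema}{Remark}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\DD{{\mathbb D}}
\def\SS{{\mathbb S}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}

\title[Minimality on the circle at infinity]{Minimality on the circle at infinity of an Anosov flow: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonatti proved that the fundamental group of a closed $3$-manifold carrying an Anosov flow acts minimally on the circle at infinity of the orbit space exactly when the flow is not $\RR$-covered. He also proved that, except for suspensions, the stable foliation, the unstable foliation and the pair define the same circle.

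We give a short proof which treats transitive and non-transitive flows together. It assumes neither the spectral decomposition nor the structure theory of non-separated leaves. We include short proofs of the existence of the circle and of Bonatti's minimality criterion for one foliation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General presentation}
The ends of the leaves of a foliation of the plane are cyclically ordered, and this order can be completed to a circle at infinity. A group preserving the foliation acts on that circle. The main example is the fundamental group of a $3$-manifold acting on the orbit space of an Anosov flow.

Bonatti \cite{Bo} determined when this last action is minimal. Our purpose is a simpler proof of his theorem, which is Theorem~\ref{t.anosov} below. We also reprove the two general results of \cite{Bo} that lead up to it, so that no statement of that paper is assumed.

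\subsection{The circle at infinity of a family of foliations}
A \emph{ray} is a proper embedding of $[0,+\infty)$ in the plane. An \emph{end} of a foliation is the germ at infinity of a ray contained in a leaf. Finite sets count as countable. The next statement is \cite[Theorems 2 and 3]{Bo}. It extends constructions of Mather \cite{Ma} and Fenley \cite{Fe4}.

\begin{theo}\label{t.circle}
Let $\cF$ be a non-empty countable family of foliations of $\RR^2$ whose singularities, if any, are saddles with at least three separatrices. Suppose that any two ends are equal or disjoint, as happens for pairwise transverse non-singular foliations. Then $\RR^2$ has a unique compactification by a disc $\DD^2_\cF=\RR^2\cup\SS^1_\cF$ such that:
\begin{enumerate}
\item[(a)] every end converges to a point of $\SS^1_\cF$;
\item[(b)] only countably many ends converge to any given point;
\item[(c)] uncountably many ends have their limit in any given non-empty open arc.
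\end{enumerate}
\end{theo}

Two compactifications are considered equal when the identity of $\RR^2$ extends to a homeomorphism between them. By uniqueness, homeomorphisms preserving $\cF$ extend to $\DD^2_\cF$.

\subsection{Minimality for one foliation}
For a single non-singular foliation there is the following criterion \cite[Theorem 4]{Bo}.

\begin{theo}\label{t.one}
Let a group $H$ of homeomorphisms of $\RR^2$ preserve a foliation $F$, and suppose that the $H$-orbit of each leaf is dense. Then $H$ acts minimally on $\SS^1_F$ if and only if $F$ has both a pair of leaves non-separated from above and a pair non-separated from below.
\end{theo}

\subsection{Minimality for Anosov flows}
Let $X$ be an Anosov flow on a closed connected $3$-manifold $M$. The orbits of its lift to the universal cover form a plane $\cP$, with two transverse foliations $F^s,F^u$ invariant under $\pi_1(M)$ \cite{Ba,Fe1}. The flow is \emph{$\RR$-covered} if these foliations have no non-separated leaves. By \cite{Ba,Fe1} it is equivalent to ask this of one of them. The main theorem is \cite[Theorem 5]{Bo}.

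\begin{theo}\label{t.anosov}
For every such flow $X$:
\begin{enumerate}
\item if $X$ is not orbit equivalent to the suspension of an Anosov diffeomorphism of the torus, the compactifications $\DD^2_{F^s,F^u}$, $\DD^2_{F^s}$ and $\DD^2_{F^u}$ are equal;
\item on each of the three circles at infinity, $\pi_1(M)$ acts minimally if and only if $X$ is not $\RR$-covered.
\end{enumerate}
\end{theo}

\begin{rema}
In \cite{Bo}, item 1 is deduced from Fenley's theorem on product regions \cite[Theorem 5.1]{Fe3}. For transitive flows, item 2 comes from Theorem~\ref{t.one} and Fenley's theorem that branching is two-sided \cite{Fe2}. Non-transitive flows need a separate argument, which uses the spectral decomposition, the boundary leaves of attractors, and the finiteness results of \cite{Fe3}.

Barthelm\'e, Bonatti and Mann \cite[Section 7]{BBM} later proved minimality for Smale-bounded Anosov-like actions (see \cite{BFM,BM} for this framework). Their result covers pseudo-Anosov flows, which we do not treat. It comes after a theory of Smale classes and a density theorem for leaves of non-corner fixed points, and Fenley's theorem that non-separated leaves are periodic is one of its axioms.
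\end{rema}

Our proof takes none of these results as input. What we quote about Anosov flows is listed as (A1)--(A3) in Section~\ref{ss.anosov}.

\subsection{The idea of the proof}
Let $I$ be a component of the complement of a closed invariant subset of the circle. The stabilizer of a leaf ending in $I$ preserves $I$. Walk along a stable leaf ending in $I$, and ask at each point whether the unstable leaf also ends in $I$. The answer changes at finitely many points, so these points are periodic if the stable leaf is. But the answer depends only on the unstable leaf, and periodic stable leaves are dense. A change would therefore put infinitely many periodic points on one unstable leaf, which is impossible.

It follows that all leaves end in $I$, and hence that the endpoints of $I$ are global fixed points. The same observation, Lemma~\ref{l.key}, also drives the proofs that a global fixed point makes the flow $\RR$-covered and that a product region makes it a suspension.

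\section{Background on foliations of the plane}

We recall classical consequences of the Jordan--Schoenflies and Poincar\'e--Bendixson theorems. A \emph{line} is a proper embedding of $\RR$. Its two complementary components are called \emph{half-planes}.

\subsection{Rays}
Finitely many disjoint rays can be mapped onto radial half-lines by an orientation-preserving homeomorphism. This defines a cyclic order on any set of pairwise disjoint germs of rays. If a line has ends $a$ and $b$, the two open intervals bounded by $a$ and $b$ consist of the germs lying in its two half-planes.

\subsection{One foliation}
For foliations as in Theorem~\ref{t.circle} all singularities have negative index. Hence a transverse segment meets a leaf at most once, and every half leaf is a ray, except those which tend to a singularity along one of the countably many separatrices.

Outside Section~\ref{ss.circle}, foliations are non-singular, so their leaves are lines (see \cite{HR}). We orient the leaves from left to right, and use a transverse orientation to speak of their upper and lower half-planes.

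Two distinct leaves are \emph{non-separated} if some sequence of leaves converges to both. No transversal meets both of them. The sequence approaches both \emph{from above} or both \emph{from below}. In the second case their upper half-planes are disjoint. The oriented leaves of the sequence pass near one of the two leaves first. That leaf is non-separated \emph{on its right}, and the other \emph{on its left}.

\subsection{Two transverse foliations}
Given a transverse pair $F^s,F^u$, write $L^s(x)$ and $L^u(x)$ for the leaves through $x$. Stable leaves run from left to right and unstable leaves from bottom to top. Thus an unstable leaf has a left and a right half-plane.
\begin{enumerate}
\item[(P1)] A stable and an unstable leaf meet at most once. If they meet, so do nearby leaves, at a nearby point.
\item[(P2)] If two stable leaves both meet two unstable leaves, the four leaves bound a rectangle. A leaf entering it through one side exits through the opposite side.
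\item[(P3)] A non-empty set saturated by both foliations is the whole plane, since it and its complement are open.
\end{enumerate}
For an unstable leaf $V$, let $N(V)$ be the union of the stable leaves meeting $V$. By (P1) and (P2), it meets each unstable leaf in an open interval, possibly empty.

\section{The circle at infinity}

\subsection{Proof of Theorem~\ref{t.circle}}\label{ss.circle}
We follow the scheme of \cite{Ma,Bo}, with a measure in place of separating sets and regular leaves.

\begin{proof}[Existence]
Choose countably many compact segments, each transverse to a member of $\cF$, so that every leaf crosses a segment chosen for its foliation. The half leaves issuing from one side of one segment define a \emph{fan} of ends $r_n(t)$, where $t$ ranges over $[0,1]$ minus a countable set. The set $\cE$ of all ends is the union of the fans $r_1,r_2,\dots$

Cut the cyclic order of $\cE$ at one end, to get a linear order. Each $r_n$ is injective and has at most two monotone pieces. Therefore every subset of $\cE$ has a countable cofinal subset and a countable coinitial subset. Define a probability measure and its distribution function by
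\[
\mu(A)=\sum_{n\ge1}2^{-n}\,\mathrm{Leb}\{t: r_n(t)\in A\},
\qquad \theta(r)=\mu\{r': r'\le r\}.
\]
Intervals of $\cE$ are measurable, and an interval is null if and only if it is countable.

Let $u\in[0,1]$. Exhausting by countably many intervals gives $\mu\{\theta\le u\}\le u$ and $\mu\{\theta>u\}\le 1-u$. Both are then equalities, so $\theta$ sends $\mu$ to Lebesgue measure. View $\theta$ as a monotone map to $\RR/\ZZ$. Its fibers are countable, and the preimage of any non-empty open arc is uncountable. It remains to make each end $r$ converge to $\theta(r)$.

Choose ends $a_1,a_2,\dots$ whose values $\theta(a_k)$ are distinct and dense. By straightening $k$ rays at step $k$, choose disjoint representatives of the $a_k$ and closed discs $D_k\subset\operatorname{int}D_{k+1}$ exhausting the plane, so that $a_k$ starts on $\partial D_k$ and meets each $\partial D_j$, $j\ge k$, exactly once. The rays $a_1,\dots,a_k$ cut the annulus between $\partial D_k$ and $\partial D_{k+1}$ into discs. Applying the Schoenflies theorem to these pieces gives a homeomorphism of $\RR^2$ onto the open unit disc which sends each $a_k$ into the radius of angle $\theta(a_k)$.

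If $\theta(r)$ lies strictly between $\theta(a_i)$ and $\theta(a_j)$, then $r$ eventually lies in the corresponding sector. Hence $r$ converges to $\theta(r)$.
\end{proof}

\begin{proof}[Uniqueness]
Any compactification satisfying (a)--(c) also satisfies:
\begin{enumerate}
\item[(d)] two distinct ends have the same limit if and only if one of the two intervals they bound is countable.
\end{enumerate}
Indeed, take a line with these two ends. If the limits differ, both intervals are uncountable by (c). If they agree, the line closes up to a Jordan curve. All ends inside this curve have that same limit, so they are countably many by (b).

Take two such compactifications. By (d), matching the limits of each end gives an order-preserving bijection between dense subsets of the two circles. It extends to a homeomorphism $\varphi$ of the circles. Suppose that points $x_n\in\RR^2$ tend to a boundary point $\xi$ of the first disc and to $\xi'\ne\varphi(\xi)$ in the second. Choose two ends whose limits separate $\xi'$ from $\varphi(\xi)$, and a line with these ends. For large $n$ the point $x_n$ lies on both sides of this line, which is absurd. So the identity of $\RR^2$ and $\varphi$ define a continuous bijection of the discs, hence a homeomorphism.
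\end{proof}

\subsection{Half-planes and half-strips}
From now on $\cF$ consists of one foliation or of two transverse foliations, and $F\in\cF$.

If the ends of a line have distinct limits, each of its half-planes $\Delta$ has an open arc at infinity $A(\Delta)$, and $\Delta\cup A(\Delta)$ is open in the disc. Nested half-planes have nested arcs, and half-planes whose arcs meet must themselves meet. By (d) this applies to leaves, so we may speak of the upper and lower arcs of a leaf.

Let $\sigma$ be a compact segment transverse to $F$. When there are two foliations we always take it in a leaf of the other one. Together with the right half leaves of its endpoints, $\sigma$ forms a line. The half-plane $D$ of this line into which the other right half leaves enter from $\sigma$ is the \emph{right half-strip} with base $\sigma$. Left half-strips are defined likewise.

Both sides of $\partial D$ contain uncountably many ends, so $A(D)$ is defined, by (d). In particular, \emph{the right ends of the leaves crossing a transversal have distinct limits, cyclically ordered like the crossing points}. Leaves cross $\sigma$ only inwards. So the right half leaf of any point of $D$ stays in $D$, and its limit lies in $\overline{A(D)}$.

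\begin{lemm}\label{l.strip}
If uncountably many ends of $F$ have their limit in an open arc $J$, then $F$ has a half-strip $D$ with $\overline{A(D)}\subset J$.
\end{lemm}
\begin{proof}
Three of these ends lie in one fan, and they bound two adjacent half-strips. The complement of $J$ is connected and avoids the three limits. It therefore misses one of the two closed arcs.
\end{proof}

\section{Actions on a foliated plane}

This section proves Theorem~\ref{t.one}. Only Lemma~\ref{l.notminimal}, whose argument comes from \cite{Bo}, is used later.

\subsection{An obstruction to minimality}

\begin{lemm}\label{l.notminimal}
Let a group $H$ preserve each member of $\cF$. If some $F\in\cF$ has no leaves non-separated from below, or none from above, then $H$ does not act minimally on $\SS^1_\cF$.
\end{lemm}
\begin{proof}
By symmetry, suppose there are none from below. Write $L\le L'$ if $L=L'$ or if a positive transversal goes from $L$ to $L'$. This is a partial order.

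Two leaves $L',L''\ge L$ are comparable. Otherwise, take transversals from $L$ to $L'$ and to $L''$. The leaves meeting both form a half-open initial interval in each, and the two leaves at the tops of these intervals are non-separated from below. It follows that having a common upper bound is an equivalence relation. Its classes are open, so there is only one.

Hence the closed upper arcs of the leaves have the finite intersection property, and their intersection $K^+$ is non-empty. Let $K^-$ be the intersection of the closed lower arcs. The set $K^+\cup K^-$ is closed, non-empty and $H$-invariant. If $L^-<L<L^+$, the six ends of these leaves have distinct limits by (d). So the limits of $L$ belong neither to $K^+$ nor to $K^-$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.one}}
Lemma~\ref{l.notminimal} gives one implication. For the other, suppose both kinds of pairs exist. Let $H_0\subset H$ be the subgroup preserving both orientations of $F$. It is normal, has finite index, and contains all squares.

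First, the $H_0$-orbit of each leaf $L$ is dense. Let $C(L)$ be its closure. The finitely many sets $hC(L)=C(hL)$, $h\in H$, cover the plane. If $L'\subset C(L)$, choose $h$ with $L\subset hC(L')$. Then
\[
C(L')\subset C(L)\subset hC(L')\subset h^2C(L')=C(L').
\]
So the sets $C(L)$ form a finite closed partition of the plane, and each is the whole plane.

Now let $K\ne\SS^1_F$ be closed and $H$-invariant. Lemma~\ref{l.strip} gives a half-strip $D$, say a right one, whose closed arc misses $K$. By density, some leaf crossing the interior of its base is non-separated on its right from a leaf $L'$. This $L'$ meets $\overline D$ and misses the base, so $L'\subset D$. One of its half-planes, say the lower one, lies in $D$.

Consider the leaves whose closed lower arc misses $K$. They form an $H_0$-invariant set which contains all leaves below $L'$. By density it contains every leaf. The closed lower arcs of two leaves non-separated from below cover the circle. So $K$ is empty. \qed

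\section{The bifoliated plane of an Anosov flow}

\subsection{Background on Anosov flows}\label{ss.anosov}
We use three classical facts.
\begin{enumerate}
\item[(A1)] The orbit space $\cP$ of the lifted flow $\widetilde X_t$ on $\widetilde M$ is a plane, on which the weak foliations induce transverse foliations $F^s,F^u$. Each strong stable or unstable leaf of $\widetilde M$ projects homeomorphically onto a leaf of $F^s$ or $F^u$ \cite{Ba,Fe1}.
\item[(A2)] A leaf in $\cP$ with non-trivial stabilizer contains exactly one point with non-trivial stabilizer. This expresses that a weak leaf in $M$ is a plane, or an annulus or M\"obius band around a single closed orbit.
\item[(A3)] Every stable leaf of $\cP$ meets every unstable leaf if and only if $X$ is orbit equivalent to a suspension (Solodov; see \cite[Th\'eor\`eme 2.7]{Ba}).
\end{enumerate}

Let $G\subset\pi_1(M)$ be the finite index subgroup preserving the orientations of both foliations. Call a point or a leaf \emph{periodic} if its stabilizer in $G$ is non-trivial. By (A2), a leaf contains at most one periodic point, and the stabilizer of a periodic leaf fixes a point of it. Moreover:
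\begin{equation}\label{e.two}
\text{if $g\ne1$ fixes two points $p\ne q$, then } L^s(p)\cap L^u(q)=\emptyset .
\end{equation}
Indeed an intersection point would be fixed by $g$, hence equal to both $p$ and $q$.

All statements below remain true after exchanging the two foliations or reversing an orientation.

\subsection{Recurrence of leaves}
The compactness of $M$ enters through a form of the usual closing argument.

\begin{lemm}\label{l.rec}
Let $\sigma$ be an open stable segment crossing an unstable leaf $W$.
\begin{enumerate}
\item Some periodic unstable leaf crosses $\sigma$. Thus periodic leaves are dense.
\item If $W$ is not periodic, there is $g\in G$ such that $g^{-1}W$ crosses $\sigma$ to the left of $W$, and $gW$ crosses $\sigma$ to the right of $W$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $x=\sigma\cap W$, and let $m\in\widetilde M$ lie on the orbit $x$. Since $\widetilde M/G$ is compact, there are $t_n\to+\infty$ and $g_n\in G$ such that $m_n=g_n\widetilde X_{-t_n}(m)$ converges. Let $R$ be a small closed rectangle around the projection of the limit, and let $J$ be the compact interval of unstable leaves meeting $R$.

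Negative time expands strong stable leaves. So $g_n\sigma$ is the projection of a strong stable segment through $m_n$ whose length on each side of $m_n$ tends to infinity. For large $n$, the point $g_nx$ is therefore interior to $R$, and $g_n\sigma$ crosses $R$ from side to side. In other words, $W$ is interior to the interval $J_n=g_n^{-1}J$, and every leaf of $J_n$ crosses $\sigma$.

Fix such an $n$. The same reasoning applies to any shorter segment around $x$, so $W\in J_k\subsetneq J_n$ for large $k$. The element $g=g_k^{-1}g_n$ maps $J_n$ increasingly onto $J_k$. It is thus non-trivial and fixes a leaf of $J_n$. Both $gW$ and $g^{-1}W$ belong to $J_n$. If $gW\ne W$ they lie on opposite sides of $W$, and $g$ or $g^{-1}$ satisfies item 2.
\end{proof}

\subsection{The key lemma}
The mechanism of the next lemma goes back to the study of $\RR$-covered flows in \cite{Ba,Fe1}.

\begin{lemm}\label{l.key}
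Let $\Omega$ be an open union of stable leaves, and let $B$ be any union of unstable leaves. Suppose that, for each stable leaf $L\subset\Omega$, the set $L\cap B$ has finitely many components and is invariant under the stabilizer of $L$ in $G$. Then each stable leaf in $\Omega$ is contained in $B$ or disjoint from $B$.

In particular, a $G$-invariant union of unstable leaves whose intersection with each stable leaf is connected is either empty or all of $\cP$.
\end{lemm}
\begin{proof}
Otherwise some $L\cap B$ has a boundary point $x$ in $L$. In a small rectangle around $x$ contained in $\Omega$, the set $B$ is a union of vertical segments. So each $y\in L^u(x)$ near $x$ is a boundary point of $L^s(y)\cap B$ in $L^s(y)$. The stabilizer of $L^s(y)$ permutes the finitely many boundary points and preserves their order. Hence it fixes $y$.

By Lemma~\ref{l.rec}, infinitely many of the leaves $L^s(y)$ are periodic. Then $L^u(x)$ contains infinitely many periodic points, contradicting (A2). The last assertion follows from the case $\Omega=\cP$ and (P3).
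\end{proof}

\section{Comparison of the three circles}

\subsection{Product regions}
For $x\in\cP$, let $T(x)$ be the set of unstable leaves crossing $L^s(x)$ strictly to the right of $x$. The next statement is Fenley's theorem on product regions \cite[Theorem 5.1]{Fe3}. We deduce it from the two lemmas above.

\begin{prop}\label{p.product}
If $T$ is constant on a non-degenerate unstable segment, then every stable leaf meets every unstable leaf.
\end{prop}
\begin{proof}
Let $[x,y]$ and $[x',y']$ be the two unstable sides of a rectangle, with $x'\in L^s(x)$ and $y'\in L^s(y)$. The same unstable leaves cross its two stable sides, so
\begin{equation}\label{e.slide}
T(x)=T(y)\iff T(x')=T(y').
\end{equation}
Let $B$ be the union of the unstable leaves on which $T$ is constant. It is $G$-invariant.

\begin{clai}\label{c.all}
$B=\cP$.
\end{clai}
\begin{proof}
The set $B$ is non-empty. Take a periodic stable leaf crossing the interior of the given segment, its periodic point $p$, and $g\ne1$ fixing $p$. By \eqref{e.slide}, the $g$-invariant set $\{y\in L^u(p):T(y)=T(p)\}$ is a neighborhood of $p$ in $L^u(p)$. Every $g$-orbit in this line accumulates on $p$, the only fixed point. So $L^u(p)\subset B$.

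The set $B$ is closed. If $x\in\overline B$ and $y\in L^u(x)$, a leaf of $B$ passing close to $x$ meets both $L^s(x)$ and $L^s(y)$. Then $T(x)=T(y)$ by \eqref{e.slide}.

Finally, $B\cap L$ is connected for each stable leaf $L$. If not, two leaves $W,W'\subset B$ cross $L$, with $W'$ to the right of $W$ and no point of $B$ between them. By item 2 of Lemma~\ref{l.rec}, $W$ is periodic. Let $q$ be its periodic point. Since $T$ is constant on $W$, we have $W'\in T(q)$. By (P2), $W'\cap L^s(q)$ is the first point of $B$ to the right of $q$. The stabilizer of $q$ fixes this point, contradicting (A2).

Lemma~\ref{l.key} now gives $B=\cP$.
\end{proof}

Claim~\ref{c.all} implies:
\begin{equation}\label{e.mono}
\text{if a stable leaf crosses $V$ and then $V'$, then } N(V)\subset N(V').
\end{equation}

\begin{clai}\label{c.equal}
If $V$ is periodic, the inclusion in \eqref{e.mono} is an equality.
\end{clai}
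\begin{proof}
Let $g\ne1$ fix $p\in V$. Replacing $g$ by $g^{-1}$ if needed, we may assume that $L^s(p)$ crosses $V$, $V'$, $gV'$ in this order. If the claim fails, the interval $V'\cap N(V)$ has an endpoint $z\in V'$, say an upper one.

By \eqref{e.mono}, $L^s(z)$ meets $gV'$. By (P2) it does so at the upper endpoint of $gV'\cap N(V)$, which is $gz$. So $g$ preserves $L^s(z)$ and fixes a point $q$ on it. Since $z\notin N(V)$, we have $q\ne p$.

The stable leaves through the points of $V'$ just below $z$ meet both $V$ and $L^u(q)$. By \eqref{e.mono}, either $L^s(p)$ meets $L^u(q)$ or $L^s(q)$ meets $L^u(p)$. Both contradict \eqref{e.two}.
\end{proof}

If two unstable leaves $V',V''$ cross a common stable leaf, some periodic $V$ crosses that leaf to the left of both. Claim~\ref{c.equal} gives $N(V')=N(V'')$. Hence each $N(V')$ is saturated by both foliations, and equals $\cP$ by (P3).
\end{proof}

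\subsection{Proof of item 1 of Theorem~\ref{t.anosov}}
The disc $\DD^2_{F^s,F^u}$ satisfies (a) and (b) for $F^u$ alone. Suppose that (c) fails: only countably many unstable ends have their limit in some non-empty open arc $J$. Then uncountably many stable ends do. Lemma~\ref{l.strip} gives a stable half-strip, say a right one, whose closed arc lies in $J$.

Let $x\ne y$ be points of its base. A leaf of $T(x)$ enters the half-strip based on $[x,y]$. It either exits through the right half leaf of $y$, or has a limit in $J$. So all but countably many leaves of $T(x)$ belong to $T(y)$. Any leaf of $T(x)$ lies between $L^u(x)$ and one of these, so $T(x)\subset T(y)$ by (P2). Thus $T$ is constant on the base. By Proposition~\ref{p.product} and (A3), $X$ is orbit equivalent to a suspension.

For any other flow (c) holds, and $\DD^2_{F^s,F^u}=\DD^2_{F^u}$ by uniqueness. The same argument applies to $F^s$. \qed

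\begin{rema}
For a suspension the three compactifications are distinct. The disc $\DD^2_{F^s,F^u}$ is a closed square, and each of the other two is obtained by collapsing two opposite sides to points.
\end{rema}

\section{Minimality: end of the proof of Theorem~\ref{t.anosov}}

Write $\SS^1=\SS^1_{F^s,F^u}$. Item 2 follows from two propositions.

\begin{prop}\label{p.gap}
Suppose that $X$ is not orbit equivalent to a suspension. If $G$ does not act minimally on $\SS^1$, then $G$ fixes a point of $\SS^1$.
\end{prop}

\begin{prop}\label{p.fixed}
If $G$ fixes a point of $\SS^1$, then $X$ is $\RR$-covered.
\end{prop}

\begin{proof}[Proof of item 2 assuming Propositions~\ref{p.gap} and~\ref{p.fixed}]
If $X$ is $\RR$-covered, Lemma~\ref{l.notminimal} shows that none of the three actions is minimal. If it is not, then it is not a suspension, and the three circles coincide by item 1. By the two propositions $G$ acts minimally, and hence so does $\pi_1(M)$.
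\end{proof}

\subsection{Proof of Proposition~\ref{p.gap}}
Let $K\ne\SS^1$ be non-empty, closed and $G$-invariant, and let $I$ be a component of $\SS^1\setminus K$. By item 1, property (c) holds for each foliation separately. Lemma~\ref{l.strip} gives a stable half-strip $D$ with $\overline{A(D)}\subset I$, and then an unstable half-strip $D'$ with $\overline{A(D')}\subset A(D)$. The open set $D\cap D'$ is non-empty. Choose the orientations so that $D$ goes to the right and $D'$ goes up.

Let $e^s(x)$ be the limit of the right half leaf of $x$, and $e^u(x)$ the limit of its upper half leaf. Put
\[
B^s=\{x:e^s(x)\in I\},\qquad B^u=\{x:e^u(x)\in I\}.
\]
Their interiors $\Omega^s$ and $\Omega^u$ are saturated by $F^s$ and $F^u$ respectively. The set $Z=\Omega^s\cap\Omega^u$ contains $D\cap D'$, so it is non-empty.

We check the hypotheses of Lemma~\ref{l.key} for $\Omega^s$ and $B^u$. Let $L\subset\Omega^s$ be a stable leaf. Its stabilizer fixes the point $e^s(L)\in I$, so it preserves $I$, and hence $B^u$. The map $e^u$ is cyclically monotone along $L$, so $L\cap B^u$ has at most two components.

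The lemma gives $L^s(x)\subset B^u$ for every $x\in Z$. The unstable leaves crossing $L^s(x)$ then fill an open subset of $B^u$, so $L^s(x)\subset Z$. Symmetrically $L^u(x)\subset Z$. By (P3), $Z=\cP$.

Thus $I$ contains the $G$-invariant set $e^s(\cP)$, and so $G$ preserves $I$. Since $G$ preserves the orientation of the circle, it fixes the endpoints of $I$. \qed

\subsection{Proof of Proposition~\ref{p.fixed}}
This is a form of Fenley's theorem that branching is two-sided \cite{Fe2}. Claim~\ref{c.periodic} is the part we need of his theorem that non-separated leaves are periodic. The idea of comparing a leaf with its returns is also his \cite{Fe3}.

Let $\xi$ be the fixed point. The unstable leaves whose open right arc contains $\xi$ form a $G$-invariant set. Right half-planes are nested along a stable leaf, so this set meets each stable leaf in an interval. By Lemma~\ref{l.key} it is empty or all of $\cP$. The same holds for left arcs. One of the two sets is non-empty, since only countably many leaves end at $\xi$. Stable leaves are treated in the same way. So we may choose the orientations such that $\xi$ lies in the open right arc of every unstable leaf and in the open upper arc of every stable leaf. Consequently:
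\begin{equation}\label{e.meet}
\text{any two half-planes of leaves, each upper or right, intersect.}
\end{equation}

Suppose that two stable leaves $L_1,L_2$ are non-separated. By \eqref{e.meet} they are non-separated from above. Take an unstable leaf $V_i$ crossing $L_i$, for $i=1,2$. Take a stable leaf $L$ above $L_1$ and $L_2$ which meets $V_1$ and $V_2$, at points $y_1$ and $y_2$. Choose the numbering so that $y_1$ is to the left of $y_2$.

Let $\Lambda$ be the set of stable leaves crossing $V_2$ between $L_2$ (excluded) and $L$ (included). Leaves of $\Lambda$ arbitrarily close to $L_2$ meet $V_1$. So, by (P2), \emph{every leaf of $\Lambda$ meets every unstable leaf crossing $[y_1,y_2]$}.

The unstable leaves near $V_2$ meet $L_2$. Those near $V_1$ meet $L_1$, and hence miss $L_2$. So there is a last point $w\in[y_1,y_2]$ whose unstable leaf $W$ misses $L_2$, and $w\ne y_1,y_2$. The leaf $W$ lies above $L_2$, and $L_2$ lies to the right of $W$.

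\begin{clai}\label{c.low}
The leaves of $\Lambda$ cover the whole half leaf of $W$ below $w$.
\end{clai}
\begin{proof}
Otherwise they cut $W$ along an interval with a lower endpoint $z\in W$. An unstable leaf $V$ crossing $L$ just to the right of $w$ meets both $L^s(z)$ and $L_2$. By (P2), the lower endpoint of the interval cut on $V$ by $\Lambda$ lies on both of these leaves. So $L^s(z)=L_2$, although $W$ misses $L_2$.
\end{proof}

\begin{clai}\label{c.periodic}
The leaf $W$ is periodic.
\end{clai}
\begin{proof}
Otherwise Lemma~\ref{l.rec} gives $g\in G$ such that $g^{-1}W$ crosses $(y_1,w)$ and $gW$ crosses $(w,y_2)$. Since $gW$ meets $L_2$, the leaf $g^{-1}L_2$ meets $W$. By Claim~\ref{c.low}, some leaf of $\Lambda$ lies below $g^{-1}L_2$, and this leaf meets $g^{-1}W$. But $g^{-1}W$ lies above $g^{-1}L_2$, because $W$ lies above $L_2$.
\end{proof}

Let $g\ne1$ fix a point $q\in W$. For each unstable leaf $V$ just to the right of $W$, the lower endpoint of $V\cap N(W)$ lies on $L_2$. This describes $L_2$ in terms of $W$ alone, so $gL_2=L_2$. Hence $g$ fixes a point $p\in L_2$, and $p\ne q$. By \eqref{e.two}, the leaves $L^s(q)$ and $L^u(p)$ are disjoint.

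Take a leaf of $\Lambda$ close enough to $L_2$. By Claim~\ref{c.low} it crosses $W$ below $q$. It then crosses $L^u(p)$ further to the right. Therefore $L^u(p)$ lies below $L^s(q)$. Also $W$, and with it $L^s(q)$, lies to the left of $L^u(p)$. So the upper half-plane of $L^s(q)$ is disjoint from the right half-plane of $L^u(p)$, which contradicts \eqref{e.meet}.

Thus $F^s$ has no non-separated leaves, and by symmetry neither has $F^u$. This proves Proposition~\ref{p.fixed}, and completes the proof of Theorem~\ref{t.anosov}. \qed

\end{document}
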